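\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newcommand\bC{\mathbb{C}}
\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\PU{\mathbf{PU}(2,1)}
\newcommand\SU{\mathbf{SU}(2,1)}

\begin{document}

\title[Branched spherical CR structures from braids]{Closed braids and branched spherical CR structures on the figure eight knot complement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Falbel and Wang proved that a certain representation $\rho_2$ of the figure eight knot group into $\PU$ is discrete and is the holonomy of a branched spherical CR structure. We give a short proof which uses no fundamental domain. A developing map is defined away from the edges of an ideal triangulation, and is extended across each edge by putting the image of a meridian in braid position. The construction applies to every representation of the fundamental group of a compact orientable 3-manifold with non-empty boundary.
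\end{abstract}

\maketitle

\section{Introduction}

A spherical CR structure on a 3-manifold is an atlas with values in $S^3\subset\bC^2$ whose changes of charts lie in $\PU$. Representations of 3-manifold groups into $\PU$ can be found by solving algebraic equations, and one then asks whether they are holonomies of such structures, possibly branched along curves.

For the complement of the figure eight knot, Falbel \cite{F} found two boundary unipotent representations $\rho_1$ and $\rho_2$ and realized the first by a branched structure. Falbel and Wang \cite{FW} realized the second. They construct two tetrahedra in $S^3$ with faces foliated by arcs of $\bC$-circles, and control the intersections of these faces case by case. Casella \cite{C} developed this method for once-punctured torus bundles. The result of \cite{FW} also follows from the stronger theorem of Deraux and Falbel \cite{DF} that $\rho_2$ uniformizes the knot complement. That approach, including the later treatments of the same group in \cite{D,PWX}, requires a fundamental domain in the complex hyperbolic plane and the Poincar\'e polyhedron theorem.

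In this paper we give a short proof of the theorem of Falbel and Wang, which is Theorem \ref{main} in section \ref{branched}. The complement of the edges of an ideal triangulation is a handlebody, and there a developing map exists for any holonomy. It sends a generic meridian of an edge to a knot in $S^3$. By Alexander's theorem this knot is isotopic to a closed braid, say with $n$ strands. A closed $n$-braid is the image of the unit circle under an explicit deformation of $(z,t)\mapsto(z^n,t)$, which is the local model of a branched structure. This deformation extends the developing map across the edge.

Besides Alexander's theorem we use only textbook facts about isotopies. Nothing in the construction depends on $\rho_2$. It shows that every representation of the fundamental group of a compact orientable 3-manifold with non-empty boundary is the holonomy of a branched structure on the interior (Theorem \ref{general}). The hope for such a general method is expressed in the introduction of \cite{FW}. In the appendix, which is not needed for these theorems, we show that on a knot complement the branching orders can be prescribed. In particular we recover the orders $1$ and $3$ of the structure in \cite{FW}. We make no claim about completeness or about the shape of the cusp, and we do not reprove the uniformization theorem of \cite{DF}.

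Immersing an open manifold by working near a spine is a classical idea, see Whitehead \cite{W} and Gromov \cite{Gr}. The unbranched case of the appendix can also be derived from Gromov's $h$-principle. Yoshida \cite{Y} studies hyperbolic developing maps handle by handle with the Smale--Hirsch theorem, and the twisting of 1-handles used in our appendix appears there. The relation between closed braids and branched coverings of a disc is also classical, see Rudolph \cite{R}. The observation made here is that, once branching is allowed, a single formula attached to a braid replaces both the polyhedra and the theory of immersions.

\section{The boundary of complex hyperbolic space}

\subsection{The Heisenberg model}
We equip $\bC^3$ with the Hermitian form $Z_1\overline W_3+Z_2\overline W_2+Z_3\overline W_1$. Its null lines form a sphere $S^3$, the boundary of the complex hyperbolic plane (see \cite{Gol}). The Heisenberg coordinates
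$$
(z,t)\mapsto\left[(-|z|^2+it)/2:z:1\right]
$$
identify $\bC\times\bR$ with the complement of a point in $S^3$, and we use them to orient $S^3$. The group $\PU$ acts transitively on $S^3$ by orientation preserving diffeomorphisms. We will need no other property of this action.

\subsection{Branched structures}
A smooth map $d$ from a 3-manifold to $S^3$ is \emph{branched of order $n$} along a curve if, near each point of the curve, there are coordinates $(z,t)$ in which the curve is $\{z=0\}$ and
$$
d(z,t)=A(z^n,t)\qquad\text{for some }A\in\PU.
$$
This is the local model of \cite[section 2.5]{FW}. In particular the curve is sent into a $\bC$-circle, that is, into a translate of the closure of the $t$-axis. We describe structures by their developing maps.

\begin{defn}
A \emph{branched spherical CR structure} on $M$ with holonomy $\rho:\pi_1(M)\to\PU$ is given by a smooth $\rho$-equivariant map $d:\widetilde M\to S^3$ which is branched along the lifts of finitely many disjoint properly embedded curves and is a local diffeomorphism elsewhere.
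\end{defn}

The charts of the structure are the local restrictions of $d$.

\section{The figure eight knot}

\subsection{The representation $\rho_2$}\label{rho2}
The fundamental group of the figure eight knot complement is
$$
\Gamma=\langle\, g_1,g_3\mid [g_3,g_1^{-1}]g_3=g_1[g_3,g_1^{-1}]\,\rangle .
$$
With $\omega=(1+i\sqrt7)/2$, the representation $\rho_2$ of \cite{F,FW} is defined by the following matrices of $\SU$:
$$
\rho_2(g_1)=\begin{pmatrix}1&1&-\omega\\0&1&-1\\0&0&1\end{pmatrix},
\qquad
\rho_2(g_3)=\begin{pmatrix}1&0&0\\-1&1&0\\-\overline\omega&1&1\end{pmatrix}.
$$

\subsection{Edges}\label{edges}
Let $M$ be the interior of a compact connected oriented 3-manifold $N$ with non-empty boundary.

\begin{defn}
A \emph{system of edges} $\ell_1,\dots,\ell_k$ in $M$ consists of the interiors of disjoint properly embedded arcs of $N$ such that
$$
M_0=M\setminus(\ell_1\cup\dots\cup\ell_k)
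$$
is diffeomorphic to the interior of a handlebody.
\end{defn}

The figure eight knot complement has an ideal triangulation with two tetrahedra and two edges \cite{T}. These edges form such a system, because their complement is an open regular neighborhood of the dual graph. For a general $N$ one can take the cocores of the 2-handles in a handle decomposition without 3-handles.

\section{Braids}

Throughout this section we write
$$
V=\bC\times(-1,1),\qquad \ell=\{0\}\times(-1,1),\qquad c=\{|z|=1,\ t=0\}.
$$

\subsection{Framed knots}
Let $f$ be an orientation preserving embedding of a neighborhood of $c$ into $S^3$. Its \emph{framing} is the linking number of the knot $f(c)$ with its push-off along $f_*\partial_t$. We use two standard facts \cite[sections 4.5, 8.1 and 8.3]{H}.

\begin{enumerate}
\item[(a)] If two such embeddings $f,f'$ give isotopic oriented knots and have the same framing, then $f=\Phi\circ f'$ near $c$ for some orientation preserving diffeomorphism $\Phi$ of $S^3$.
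\item[(b)] Two orientation preserving embeddings of a closed 3-ball into a connected oriented 3-manifold without boundary differ by a compactly supported diffeomorphism of that manifold, isotopic to the identity.
\end{enumerate}

Fact (b) is the disc theorem. Fact (a) is isotopy extension together with uniqueness of tubular neighborhoods. Indeed, once the two embeddings agree on $c$, they differ up to isotopy by a loop in $\mathbf{GL}^+(2,\bR)$, and the degree of this loop is the difference of the framings.

\subsection{Closed braids}
A \emph{closed $n$-braid} is here an embedded curve in $\bC\times\bR$ of the form
\begin{equation}\label{braid}
\beta(\theta)=\left(e^{u(\theta)+in\theta},\,h(\theta)\right),\qquad\theta\in\bR/2\pi\bZ,
\end{equation}
where $n\geq1$ and $u,h$ are smooth real functions. Alexander's theorem states that every oriented knot in $S^3$ is isotopic to a closed braid (\cite{A}, see also \cite[Theorem 2]{BB}). The field $\partial_t$ is nowhere tangent to $\beta$. The linking number of $\beta$ with its push-off along $\partial_t$ is the \emph{vertical framing} of $\beta$.

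\begin{lem}\label{alexander}
Every oriented knot is isotopic to a closed braid \eqref{braid} with any prescribed vertical framing, with $u\geq0$, and with $n$ as large as we wish.
\end{lem}

\begin{proof}
Start with a closed braid given by Alexander's theorem, with generic projection to $\bC$. Its vertical framing is the sum of the signs of the crossings. Adding a loop around the axis with a single new crossing (a Markov stabilization) preserves the knot type and increases $n$ by one. It changes the framing by $+1$ or $-1$, as we choose. So any framing can be reached, and pairs of opposite stabilizations then make $n$ large. Finally, a dilation of $\bC$ makes $u\geq0$.
\end{proof}

\subsection{Branched tubes}

\begin{pro}\label{tube}
Let $f:V\setminus\ell\to S^3$ be an orientation preserving local diffeomorphism. There is a smooth map $F:V\to S^3$ which equals $f$ for $|z|\geq2$, is a local diffeomorphism on $V\setminus\ell$, and is branched of some order $n\geq2$ along $\ell$.
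\end{pro}

\begin{proof}
\emph{Step 1: the knot.} By general position, a $C^1$-small perturbation of the immersed curve $f|_c$ is embedded. Since $f$ is a local diffeomorphism, the perturbed curve is the image under $f$ of a curve $C^1$-close to $c$. By isotopy extension the latter is $\psi(c)$, where $\psi$ is a diffeomorphism of $V$ with compact support near $c$. Replacing $f$ by $f\circ\psi$, we may assume that $f$ embeds $c$. It then embeds a neighborhood of $c$.

\emph{Step 2: the model.} By Lemma \ref{alexander}, choose a closed braid $\beta$ isotopic to $f(c)$, with $n\geq2$ and $u\geq0$, whose vertical framing is the framing of $f$. Let $\chi(r)$ be a smooth non-decreasing function equal to $0$ for $r\leq1/4$ and to $1$ for $r\geq1/2$. Define $P:V\to\bC\times\bR$ by
\begin{equation}\label{model}
P(re^{i\theta},t)=\left(r^ne^{\chi(r)u(\theta)+in\theta},\ t+\chi(r)h(\theta)\right).
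\end{equation}
For $|z|\leq1/4$ we have $P(z,t)=(z^n,t)$. In the coordinates $(\log r,\theta,t)$ on both sides, the Jacobian of $P$ is
$$
n\left(n+r\chi'(r)u(\theta)\right)>0,
$$
so $P$ is an orientation preserving local diffeomorphism on $V\setminus\ell$. Moreover $P(e^{i\theta},0)=\beta(\theta)$ and $P_*\partial_t=\partial_t$. Hence $P$ embeds a neighborhood of $c$, with the same oriented knot type and framing as $f$.

\emph{Step 3: matching.} By (a) there is an orientation preserving diffeomorphism $\Phi$ of $S^3$ with $\Phi\circ P=f$ near $c$. The origin $o=(0,0)$ is not on $\beta$, so $\Phi(o)\notin f(c)$. Choose $A\in\PU$ with $A(o)=\Phi(o)$. Both $A$ and $\Phi$ embed a small ball around $o$ in the connected manifold $S^3\setminus f(c)$. By (b), after composing $\Phi$ with a diffeomorphism which is the identity near $f(c)$, we also have $\Phi=A$ near $o$. So there is $0<\varepsilon<1/4$ such that, for $|t|<\varepsilon$,
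$$
\Phi\circ P(z,t)=
\begin{cases}
A(z^n,t)&\text{if }|z|<\varepsilon,\\
f(z,t)&\text{if }1-\varepsilon<|z|<1+\varepsilon.
\end{cases}
$$

\emph{Step 4: gluing.} Let $\lambda:[0,\infty)\to[\varepsilon,1]$ be smooth, equal to $\varepsilon$ on $[0,3/2]$ and to $1$ on $[2,\infty)$. For $(z,t)\in V$ put
$$
F(z,t)=
\begin{cases}
\Phi\circ P(z,\varepsilon t)&\text{if }|z|\leq1,\\
f(z,\lambda(|z|)t)&\text{if }|z|\geq1.
\end{cases}
$$
The two expressions agree on a neighborhood of $\{|z|=1\}$, and each is a composition of local diffeomorphisms away from $\ell$. We have $F=f$ for $|z|\geq2$. For $|z|<\varepsilon$ we have $F(z,t)=A(z^n,\varepsilon t)$, which is the branched model in the coordinates $(z,\varepsilon t)$.
\end{proof}

\section{Branched CR structures with given holonomy}\label{branched}

We now prove the main theorem of \cite{FW}.

\begin{thm}[Falbel--Wang]\label{main}
The group $\rho_2(\Gamma)$ is discrete in $\PU$, and the figure eight knot complement carries a branched spherical CR structure with holonomy $\rho_2$.
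\end{thm}

Discreteness is seen as in \cite{F,FW}. The matrices of section \ref{rho2} have determinant one and entries in $\bZ[\omega]$, which is a discrete subring of $\bC$. So they generate a discrete subgroup of $\SU$, and its image under the finite covering $\SU\to\PU$ is discrete. By section \ref{edges}, the second assertion is a special case of the following.

\begin{thm}\label{general}
Let $M$ be the interior of a compact connected oriented 3-manifold with non-empty boundary, and let $\ell_1,\dots,\ell_k$ be a system of edges. Every representation $\rho:\pi_1(M)\to\PU$ is the holonomy of a spherical CR structure on $M$ branched along $\ell_1,\dots,\ell_k$.
\end{thm}

We construct the developing map first away from the edges and then around them.

\subsection{Away from the edges}
Let $\widehat M_0$ be the preimage of $M_0$ in $\widetilde M$.

\begin{lem}\label{handlebody}
There is a $\rho$-equivariant orientation preserving local diffeomorphism $d_0:\widehat M_0\to S^3$.
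\end{lem}

\begin{proof}
The open handlebody $M_0$ is a regular neighborhood of a wedge of circles $W$. It can be shrunk into any neighborhood of $W$ by an isotopy of embeddings fixed near $W$, and this isotopy lifts equivariantly to $\widehat M_0$. So it suffices to define $d_0$ near the preimage $\widehat W$ of $W$. This is a graph on whose vertices and arcs $\pi_1(M)$ acts freely.

Near one vertex let $d_0$ be any orientation preserving embedding, and define it near the other vertices by equivariance. Next take one arc in each orbit. Choose positive coordinates $(s,x,y)$ in which the part of the arc still to be covered is $[0,1]\times\{(0,0)\}$, with $d_0$ already given near the two endpoints. We work in a chart $\bR^3\subset S^3$ containing their images.

Extend $d_0(s,0,0)$ to an immersed path $\alpha:[0,1]\to\bR^3$. Extend $\partial_xd_0$ and $\partial_yd_0$ to vector fields $X,Y$ along $\alpha$ such that $(\alpha',X,Y)$ is a positive basis. This is possible because the pairs completing a non-zero vector to a positive basis form a connected set. The map
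$$
(s,x,y)\mapsto\alpha(s)+xX(s)+yY(s)
$$
agrees with $d_0$ to first order along the arc near its endpoints. Interpolating between the two maps with a cut-off function of $s$ therefore extends $d_0$, with differential $(\alpha',X,Y)$ along the arc. The extension is an orientation preserving local diffeomorphism near the arc, and we transport it to the other arcs of the orbit by equivariance.
\end{proof}

\subsection{Around the edges}

\begin{proof}[Proof of Theorem \ref{general}]
Take disjoint tubular neighborhoods $\bC\times[-1,1]$ of the arcs in the compact manifold. They give positively oriented copies $V_j\subset M$ of $V$, with axis $\ell_j$, in which $\{|z|\leq2\}$ is a closed subset of $M$. Since $V_j$ is simply connected, its lifts to $\widetilde M$ are disjoint copies of $V$, permuted simply transitively by $\pi_1(M)$.

For each $j$ choose one lift $\widetilde V_j$. Proposition \ref{tube}, applied to the restriction of $d_0$, gives a map $F_j:\widetilde V_j\to S^3$. Set
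$$
d=\rho(\gamma)\circ F_j\circ\gamma^{-1}\quad\text{on }\gamma\widetilde V_j,\qquad\gamma\in\pi_1(M),
$$
and $d=d_0$ outside the lifts of the closed sets $\{|z|\leq2\}$. These definitions agree on overlaps because $d_0$ is equivariant. The map $d$ is smooth and $\rho$-equivariant, it is branched along the lifts of the edges, and it is a local diffeomorphism elsewhere.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Appendix}

The branching orders obtained above are numbers of strands of braids. We show here that they can be prescribed. Order $1$ means that there is no branching.

\begin{pro}\label{orders}
In Theorem \ref{general}, suppose that $H_2(M;\bZ/2)=0$. Then for any integers $m_1,\dots,m_k\geq1$ the structure can be chosen with branching order $m_j$ along $\ell_j$.
\end{pro}

The hypothesis holds for every knot complement in $S^3$. For the figure eight knot and $\rho_2$, the orders $1$ and $3$ along the two edges are those of \cite{FW}. The proof has two parts.

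\subsection{The parity of the orders}
Let $n_j$ be the order along $\ell_j$ produced in section \ref{branched}. Fix positive trivializations of $TM$ and $TS^3$, which exist because oriented 3-manifolds are parallelizable. The differential of $d_0$ becomes a map $\widehat M_0\to\mathbf{GL}^+(3,\bR)$. It assigns to each loop $\sigma$ in $\widehat M_0$ a class
$$
w(\sigma)\in\pi_1(\mathbf{GL}^+(3,\bR))=\bZ/2 .
$$
Let $c_j$ be the circle $\{|z|=3,\ t=0\}$ in $\widetilde V_j$. Near it $d=d_0$, so we may compute $w(c_j)$ with $d$, and then shrink $c_j$ towards the axis. The differential of $z^{n_j}$ makes $n_j-1$ turns along a small circle. Hence
$$
w(c_j)\equiv n_j-1\pmod 2 .
$$

In Lemma \ref{handlebody} we are free to add a full turn to the pair $(X,Y)$ over any circle of $W$. For a loop $\sigma$ in $\widehat W$, this changes $w(\sigma)$ by the number of times $\sigma$ runs over lifts of that circle. Every loop in $\widehat M_0$ is homotopic into $\widehat W$, so we can add to $w$ the pull-back of any class in $H^1(M_0;\bZ/2)$.

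Discs transverse to the edges form a basis of $H_2(M,M_0;\bZ/2)$. This group injects into $H_1(M_0;\bZ/2)$ because $H_2(M;\bZ/2)=0$. So the projections of the $c_j$ are linearly independent, and the values $w(c_j)$ can be prescribed. We may therefore assume that $n_j\equiv m_j\pmod2$ and, by Lemma \ref{alexander}, that $n_j>m_j$ for all $j$.

\subsection{Lowering an order by an even number}
Let $n=m+2p$ with $m,p\geq1$. We modify the model \eqref{model} in $\{|z|<1/4\}$ by means of the classical surface of Enneper type
$$
S(z)=\left(\frac{z^n}{n}-\frac{\overline z^{\,m}}{m},\ \frac{2\operatorname{Re}z^{m+p}}{m+p}\right).
$$
With $q=z^p$ and $\xi=z^{m-1}v$, its differential sends $v\in\bC$ to $(q^2\xi-\overline\xi,\ q\xi+\overline q\,\overline\xi)$. If the first component vanishes, the second equals $(1+|q|^2)q\xi$. So $S$ is an immersion on $\bC\setminus\{0\}$.

Using fixed cut-off functions of $|z|/R$ and of $R|z|$, remove all terms except $z^n/n$ across $R\leq|z|\leq2R$, and all terms except $-\overline z^{\,m}/m$ across $1/R\geq|z|\geq1/(2R)$. On each of these annuli, the differential of the first component differs from that of the retained term by a relative error $O(R^{m-n})$. So for large $R$ the new map $S$ is still an immersion on $\bC\setminus\{0\}$. It equals $(z^n/n,0)$ for large $|z|$ and $(-\overline z^{\,m}/m,0)$ for small $|z|$.

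The positive Euclidean unit normal $\nu$ of $S$ is $\partial_t$ for large $|z|$ and $-\partial_t$ for small $|z|$, so it extends smoothly to $0$. Put
$$
E(z,t)=S(z)+t\nu(z).
$$
This map equals $(z^n/n,t)$ for large $|z|$ and $(-\overline z^{\,m}/m,-t)$ for small $|z|$. By compactness of the remaining annulus, there is $\delta>0$ such that $E$ is a local diffeomorphism on $\{z\neq0,\ |t|<\delta\}$.

After dilating the factor $\bC$ in the source and in the target, $E$ equals $(z^n,t)$ for $|z|\geq1/8$. Near the axis it equals $((\kappa\overline z)^m,-t)$ for a constant $\kappa\in\bC\setminus\{0\}$, which is the model of order $m$ in the coordinates $(\kappa\overline z,-t)$. Replace $P$ by $E$ on $\{|z|<1/4\}$. Steps 3 and 4 of Proposition \ref{tube}, with $\varepsilon<\delta$, then give a map $F$ branched of order $m$. Doing this for each edge proves Proposition \ref{orders}.\qed

\end{document}
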